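\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\dsq}{\mathbin{\circledS}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inpr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Derandomized Squares of Random Graphs via Local Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alev and Rao recently proved the conjecture of Cohen et al.\ (ITCS 2025) that
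the derandomized square of a random graph has asymptotically optimal spectral
expansion. Their proof rests on the strong convergence theorem of Bordenave and
Collins, and on a count of closed walks obtained by analytic combinatorics.

We give a short, self-contained proof which uses neither. The threshold comes
from one application of the Cauchy--Schwarz inequality. To exclude eigenvalues
beyond it, we switch the edges near a vertex with random edges and compute the
variance of a sum of independent vectors. The argument counts no walks, and it
proves Friedman's theorem for the matching model as a special case.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\paragraph{Derandomized Squaring in the Average Case.}
Let $G$ be a $d$-regular graph on $[N]$, given as the union of perfect matchings
$M_1,\ldots,M_d$, and let $H$ be a $k$-regular graph on $[d]$ with adjacency
matrix $A_H$. The \emph{derandomized square} $G\dsq H$ of Rozenman and Vadhan
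\cite{RV05} keeps those two-step walks of $G$ whose two labels are adjacent in
$H$. Its adjacency matrix is therefore
\begin{equation}\label{eq:S}
  S=\sum_{i,j=1}^d (A_H)_{ij}\,M_iM_j .
\end{equation}
We write $\lambda(G\dsq H)$ for the norm of $S$ on the orthogonal complement of
the constant vectors.

Suppose that $H$ is vertex-transitive. Let $\chi$ be the characteristic
polynomial of $A_H$, let $x_0$ be the largest real solution of
\begin{equation}\label{eq:x0}
  (d-1)\,\chi(x)\,\chi''(x)=(d-2)\,\chi'(x)^2,
\end{equation}
and put
\begin{equation}\label{eq:Lambda}
  \Lambda_H=d\left(x_0-(d-1)\frac{\chi(x_0)}{\chi'(x_0)}\right).
\end{equation}
Cohen, Cohen, Maor and Peled \cite{CCMP25} showed that
$\lambda(G\dsq H)\ge\Lambda_H-o_N(1)$ for every $G$. They conjectured that this
bound is typically attained in the \emph{matching model}, where the $M_i$ are
independent and uniformly random. The conjecture was proved by Alev and Rao
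\cite[Theorem~1.1]{AR26}.

\paragraph{The Route Through Strong Convergence.}
For $H=K_d$ one has $S=A_G^2-dI$ and $\Lambda_H=3d-4$. The conjecture thus
contains Friedman's theorem \cite{Fri08} that the nontrivial eigenvalues of a
random $G$ have absolute value at most $2\sqrt{d-1}+\ee$ with high probability.

In \cite{AR26} this difficulty is handled by the strong convergence theorem of
Bordenave and Collins \cite{BC19}, which says that $\lambda(G\dsq H)$ tends to
the norm of \eqref{eq:S} on the infinite tree. That norm is then identified with
$\Lambda_H$ through the analytic combinatorics of \cite{CCMP25}.

The simplest approach to strong convergence that we know of is the polynomial
method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTvH26}; see also
\cite{vH25,BJ26}. It writes expected traces as rational functions of $1/N$ and
analyzes their first-order terms by combinatorics of words. It then passes to
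smooth test functions using the Markov brothers' inequalities, Chebyshev
expansions and compactly supported distributions.

\paragraph{Our Results.}
We prove the theorem of Alev and Rao directly, with none of these tools.

\begin{theorem}[Restatement of Theorem~\ref{thm:main}]\label{thm:show}
Let $d\ge3$ and $k\ge1$, let $H$ be a $k$-regular vertex-transitive graph on
$[d]$, and let $\ee>0$. There is $c>0$ such that, for all sufficiently large
even $N$, a graph $G$ from the matching model satisfies
\[ \Pp\big[\lambda(G\dsq H)\ge\Lambda_H+\ee\big]\le N^{-c}. \]
\end{theorem}

The statement in \cite{AR26} has $o_N(1)$ on the right-hand side. We do not
optimize $c$, and we do not revisit the other results of that paper.

The proof has two steps, and uses only linear algebra and elementary
probability. The first step (Section~\ref{sec:local}) is deterministic: on a
ball with at most one cycle, $S$ has norm at most $\Lambda_H$. In particular, an
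eigenvector whose eigenvalue is well beyond $\Lambda_H$ is small at the center
of any large ball of this kind, so rewiring a few edges there barely affects the
eigenvalue.

The second step (Section~\ref{sec:resampling}) views the neighborhood of a
typical vertex $v$ as a tree that has been planted at independent random
positions in another graph. The contributions of these positions to an outlying
eigenvector at $v$ are then independent and centered. They cancel, leaving $v$
with far less than a $1/N$ share of the mass. This cannot happen at a typical
vertex, so outliers are unlikely to exist.

\paragraph{Other Related Work.}
The closest work in method is that of Huang and Yau \cite{HY24}, who prove
Friedman's theorem, and much more, for uniformly random regular graphs. We borrow
the idea of \emph{local resampling} from that paper and its predecessors
\cite{BKY17,BHY19}; switching arguments for random regular graphs go back to
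McKay \cite{McK81}. In \cite{HY24}, resampling is used to bound high moments of
a self-consistent equation for the Green's function. We stay a fixed distance
from the bulk of the spectrum, and find that a single second moment is then
enough.

Balls with at most one cycle are used as in \cite{LS10,Bor20}. The principle
that local structure forces eigenvectors to spread out appears in
\cite{Kah95,BL13}. Our first step adapts the familiar proof of the bound
$2\sqrt{d-1}$ for trees by orienting edges; compare the elementary norm estimates
of Picardello and Pytlik \cite{PP88}. Dogon and Maor \cite{DM26} prove an
analogue of the theorem of Alev and Rao for zig-zag products, also by strong
convergence. None of the results of these papers is used below.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs and Matrices}
We fix $d$, $k$ and $H$ as in Theorem~\ref{thm:show}, and write
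$\Lambda=\Lambda_H$. Loops and parallel edges in $H$ are allowed, provided that
every vertex has a neighbor other than itself.

Let $\Omega$ be the set of $d$-tuples of perfect matchings of $[N]$. We regard
$G=(M_1,\ldots,M_d)\in\Omega$ as a multigraph in which the edges of $M_i$ have
color $i$, and we write $M_iu$ for the partner of $u$ in $M_i$. The \emph{ball}
$B_G(v,R)$ is the subgraph formed by all edges having an endpoint at distance
less than $R$ from $v$. Two parallel edges count as a cycle.

The matrix $S$ in \eqref{eq:S} is symmetric, with non-negative entries and row
sums $dk$. Hence it commutes with the orthogonal projection $\Pi$ onto
$\One^\perp$, and $\lambda(G\dsq H)=\norm{\Pi S}$. We write $\delta_v$ for the
indicator vector of $v$. Norms of vectors are Euclidean. H\"older's inequality,
applied in an eigenbasis, gives the following.

\begin{fact}\label{fac:holder}
If $X$ is a real symmetric matrix, $\norm f\le1$, and $0\le b\le p$ are integers
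with $p\ge1$, then $\norm{X^bf}\le\norm{X^pf}^{b/p}$ (where $0^0=1$).
\end{fact}

\subsection{Short Cycles in the Matching Model}
We include the proof of a standard estimate.

\begin{lemma}\label{lem:cycles}
Let $G\in\Omega$ and $y_1,\ldots,y_m\in[N]$ be independent and uniform, and put
$n=md^{R+1}$. The balls $B_G(y_j,R)$ are vertex-disjoint trees except with
probability at most $n^2/N$. If $m=1$, the ball has at most one cycle except
with probability at most $n^4/N^2$.
\end{lemma}

\begin{proof}
Reveal the centers, and then the edges of the balls in breadth-first order.
There are at most $n$ steps, each revealing one vertex. Given the past, this
vertex is uniform in a set containing all the vertices not yet seen. So it is a
repeat with conditional probability at most $n/N$. If there is no repeat, the
balls are disjoint trees. If $m=1$ and there is one repeat, the ball has one
cycle. Take a union bound over steps, and over pairs of steps, respectively.
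\end{proof}

\section{Spectral Bounds for Balls with at Most One Cycle}\label{sec:local}

The objective of this section is the following bound. It is the only part of the
proof that depends on the formula for $\Lambda$.

\begin{proposition}\label{prop:local}
If $B_G(v,2a+1)$ has at most one cycle, then $\norm{S^a\delta_v}\le\Lambda^a$.
\end{proposition}

We first express $\Lambda$ through the resolvent of $H$.

\begin{lemma}\label{lem:x0}
We have $x_0>k$. All diagonal entries of $(x_0I-A_H)^{-1}$ equal the same number
$\gamma>0$, and $\Lambda=dx_0-(d-1)/\gamma>1$.
\end{lemma}

\begin{proof}
On $(k,\infty)$, equation \eqref{eq:x0} says that $(\chi/\chi')'=1/(d-1)$. The
left-hand side tends to $1/d$ as $x\to\infty$. As $x\downarrow k$ it tends to
$1/m$, where $m$ is the multiplicity of the eigenvalue $k$, that is, the number
of components of $H$. Since $m\le d/2<d-1<d$, there is a solution in
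$(k,\infty)$. Thus $x_0>k$.

The matrix $(x_0I-A_H)^{-1}$ has trace $\chi'(x_0)/\chi(x_0)$, and its diagonal
is constant by vertex-transitivity. This gives the formula for $\Lambda$. The
Neumann series gives $\gamma\ge1/x_0$, so $\Lambda\ge x_0>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Since $x_0I-A_H$ is positive definite, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
  \varphi(i)^2\le\gamma\cdot\inpr{\varphi,(x_0I-A_H)\varphi}
  \qquad\forall~\varphi\in\RR^d,\ i\in[d].
\end{equation}
Orient the edges of the ball so that every vertex has out-degree at most one:
orient the cycle cyclically and the other edges towards it, or all edges towards
$v$ if there is no cycle. Let $U$ be the set of vertices within distance $2a$ of
$v$. Each vertex of $U$ has all its $d$ edges in the ball, so its in-degree is at
least $d-1$.

Let $f\in\RR^N$ be supported on $U$. For $u\in[N]$, define $\varphi_u\in\RR^d$
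by $\varphi_u(i)=f(M_iu)$. We apply \eqref{eq:cs} to $\varphi_u$, taking $i$ to
be the color of the outgoing edge of $u$ when there is one. This yields
\[
  dx_0\norm f^2-\inpr{f,Sf}
  =\sum_{u}\inpr{\varphi_u,(x_0I-A_H)\varphi_u}
  \ge\frac1\gamma\sum_{u\to u'}f(u')^2
  \ge\frac{d-1}{\gamma}\norm f^2 .
\]
Thus the principal submatrix $S_U$ has largest eigenvalue at most $\Lambda$. Its
entries are non-negative, so $\norm{S_U}\le\Lambda$. Finally, $S^b\delta_v$ is
supported on $U$ for all $b\le a$, so $S^a\delta_v=S_U^a\delta_v$.
\end{proof}

\section{Excluding Outliers by Resampling}\label{sec:resampling}

\subsection{Overview}
In this section we prove the main result.

\begin{theorem}\label{thm:main}
For every $\ee>0$ there is $c>0$ such that, for all sufficiently large even $N$,
a uniform $G\in\Omega$ satisfies $\Pp[\norm{\Pi S}\ge\Lambda+\ee]\le N^{-c}$.
\end{theorem}

From now on $N$ is large, and implicit constants depend only on $H$ and $\ee$.
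Put $\rho=\Lambda+\ee/2$ and $\theta=\Lambda/\rho<1$. Fix an integer $K$ with
$d^8\theta^K\le\theta$, and set
\[
  r=\lfloor\kappa\log N\rfloor,\qquad \ell=Kr,\qquad L=K\ell,\qquad
  p=\lceil\log^2N\rceil .
\]
If the constant $\kappa>0$ is small enough, then $3\le r<\ell<L<p$ and
\begin{equation}\label{eq:params}
  p\,d^{2r+4}\,\theta^\ell\le\theta^r,\qquad
  d^{16\ell}\,\theta^{2L}\le\theta^{2r},\qquad
  d^{8L+8}\le\theta^{2r}N .
\end{equation}
We measure the mass that outlying eigenvectors place on a vertex $v$ by
\[
  q(G,v)=\frac{\norm{\Pi S^p\delta_v}^2}{Z(G)},
  \qquad\text{where}\qquad
  Z(G)=N\rho^{2p}+\Tr(\Pi S^{2p})=N\rho^{2p}+\sum_u\norm{\Pi S^p\delta_u}^2 .
\]
If $\norm{\Pi S}\ge\Lambda+\ee$, then
$\Tr(\Pi S^{2p})\ge(\Lambda+\ee)^{2p}\ge N\rho^{2p}$, and so
$\sum_vq(G,v)\ge1/2$. Hence, with $v$ uniform and independent of $G$,
\begin{equation}\label{eq:markov}
  \Pp\big[\norm{\Pi S}\ge\Lambda+\ee\big]\le2N\cdot\Exp\,q(G,v).
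\end{equation}
We will show that $\Exp\,q(G,v)=O(\theta^{2r}/N)$.

Both $\rho$ and $\norm{\Pi S}$ are at most $Z(G)^{1/(2p)}$. So we always have
$\norm{\Pi S^a\delta_z}\le Z(G)^{a/(2p)}$, and Proposition~\ref{prop:local}
improves this to
\begin{equation}\label{eq:deloc}
  \norm{\Pi S^a\delta_z}\le\theta^{b}\,Z(G)^{a/(2p)}
  \qquad\text{if $a\ge b$ and $B_G(z,2b+1)$ has at most one cycle.}
\end{equation}

\paragraph{Proof Idea.}
In Section~\ref{sub:switching} we dismantle the ball of radius $2r$ around $v$.
This produces a graph $G'$, with nearly the same value of $Z$, in which the
former vertices of the ball sit at essentially independent positions. In
Section~\ref{sub:variance} we fix $G'$ and average over these positions, which
gains the factor $\theta^{2r}$. In Section~\ref{sub:conclusion} we use
\eqref{eq:deloc} to dispose of the rare cases where short cycles or overlaps get
in the way.

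\subsection{Switching the Edges of a Ball}\label{sub:switching}
Let $T$ be the ball of radius $2r$ around a root $o$ in the infinite $d$-regular
tree, properly edge-colored by $[d]$. We identify $T$ with its vertex set, so
$|T|\le d^{2r+1}$. For $w\ne o$, let $w^-$ be the parent of $w$, and let $i(w)$
be the color of $\{w^-,w\}$.

Call $(G,\rv y)\in\Omega\times[N]^T$ \emph{good} if the balls $B_G(y_w,5\ell)$,
$w\in T$, are vertex-disjoint trees. Given a good pair, put $v=y_o$. Then
$B_G(v,2r)$ is a colored copy of $T$. Let $v_w$ be the vertex corresponding to
$w$, and let $\rv v=(v_w)_{w\in T}$. For every $w\ne o$, with $i=i(w)$, make the
following replacement of edges of color $i$:
\begin{equation}\label{eq:switch}
  \{v_{w^-},v_w\},\ \{y_w,M_iy_w\}
  \qquad\longrightarrow\qquad
  \{v_w,y_w\},\ \{v_{w^-},M_iy_w\}.
\end{equation}
The removed edges are all distinct, so the result is a tuple of perfect matchings
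$G'=(M'_1,\ldots,M'_d)$. The map $(G,\rv y)\mapsto(G',\rv v)$ is
\emph{injective} on good pairs. Indeed, $y_o=v_o$, and for $w\ne o$ we have
$y_w=M'_iv_w$ and $M_iy_w=M'_iv_{w^-}$, which lets us undo \eqref{eq:switch}.

Let $S'$ be the matrix \eqref{eq:S} of $G'$, and let $D=S-S'$. Then $D$ is
symmetric, $D\One=0$, and each column of $D$ has $\ell_1$-norm at most $2dk$.
Telescoping gives
\begin{equation}\label{eq:telescope}
  S^p\delta_v=\sum_{a=r}^{p}(S')^{p-a}f_a,
  \qquad\text{where}\qquad
  f_r=S^r\delta_v,\qquad f_a=DS^{a-1}\delta_v\quad(a>r).
\end{equation}
Let $g$ range over the $d^2+1$ sequences of at most two distinct colors,
including the empty one. Write $z_{w,g}$ for the vertex reached from $v_w$ by
following the colors $g$ in $G'$, and let $W$ be the set of all the $z_{w,g}$.
Note that $|W|\le d^{2r+4}$.

\begin{lemma}\label{lem:switch}
The following hold for every good pair.
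\begin{enumerate}[(i)]
  \item The vertices $z_{w,g}$ are distinct. For each $z\in W$, both
        $B_G(z,2\ell+1)$ and $B_{G'}(z,2\ell+1)$ are trees.
  \item The matrix $D$ vanishes outside $W\times W$, and every $f_a$ is
        supported on $W$.
  \item For $r\le a\le\ell$, the number $\alpha_{a,w,g}=f_a(z_{w,g})$ does not
        depend on the good pair.
  \item $Z(G')\le2Z(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $F$ be the union of the balls $B_G(y_w,5\ell)$, and let $F'$ be the
result of applying \eqref{eq:switch} to $F$. Removing the old edges cuts the tree
around $v$ into $|T|$ pieces, each containing one $v_w$, and cuts every other
tree of $F$ into two halves. Each half is then attached to some $v_w$ by exactly
one new edge. So $F'$ is a forest, and the $v_w$ lie in different components.

The old and new edges have the same set of endpoints. The distance to this set is
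the same in $G$ and $G'$, since a shortest path to it uses no switched edge. Each
endpoint is within $G$-distance $2r$ of some $y_w$. Hence a vertex within
distance $2\ell$ of $W$, in either graph, is within $G$-distance
$2\ell+2+2r<5\ell$ of some $y_w$. All its edges in $G$ and $G'$ therefore belong
to $F$ and $F'$, respectively. So the two balls in (i) lie in these forests, and
both claims follow.

(ii) If $S\delta_z\ne S'\delta_z$, then $z$ or one of its $G'$-neighbors is an
endpoint of a new edge. Every new edge contains some $v_w$, so $z\in W$. The
claim about $D$ follows by symmetry, and it covers $f_a$ for $a>r$. The vector
$f_r$ is supported on the vertices $v_w$.

(iii) Up to isomorphism, the colored forest $F$ with its marked vertices $\rv y$
is the same for all good pairs. The forest $F'$ and the vertices $z_{w,g}$ are
obtained from it by a fixed rule. By (ii) and the proof of (i), the walks that
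determine $f_a$ for $a\le\ell$ stay in $F$ or in $F'$.

(iv) Telescoping once more,
\[
  Z(G)-Z(G')=\sum_{a+b=2p-1}\ \sum_{z,z'\in W}D_{zz'}\,
  \inpr{\Pi S^a\delta_z,\ \Pi (S')^b\delta_{z'}} .
\]
Let $Z_*=\max\{Z(G),Z(G')\}\ge1$. In each term one of $a,b$ is at least $\ell$.
By (i) and \eqref{eq:deloc}, each inner product is thus at most
$\theta^\ell Z_*$ in absolute value. By \eqref{eq:params},
\[
  |Z(G)-Z(G')|\le2p\cdot2dk\,|W|\cdot\theta^\ell Z_*\le4dk\,\theta^rZ_*\le Z_*/2 .
  \qedhere
\]
\end{proof}

\subsection{Averaging over the Positions}\label{sub:variance}
We now read the switching backwards. Fix any $G'\in\Omega$, and let
$\rv v\in[N]^T$ be uniformly random. Let $\mathcal E$ be the event that
$(G',\rv v)$ is the image of a good pair. On $\mathcal E$ this pair is unique, so
$S$, $v$ and the $f_a$ are functions of $\rv v$. For a random vector or scalar
$X$ defined on $\mathcal E$, write
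\[ \norm X_{\mathcal E}=\big(\Exp_{\rv v}[\One_{\mathcal E}\norm X^2]\big)^{1/2}. \]
This is an $L^2$ norm, so it obeys the triangle inequality.

\begin{lemma}\label{lem:variance}
Uniformly over $G'\in\Omega$, we have
$\norm{\Pi S^p\delta_v}_{\mathcal E}^2=O(\theta^{2r})\cdot Z(G')/N$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal E$ is nonempty. Put
$\nu=\norm{\Pi S^p\delta_v}_{\mathcal E}$ and $\mu=(Z(G')/N)^{1/(2p)}\ge\rho$.
For a uniform vertex $z$ and $0\le b\le p$,
\begin{equation}\label{eq:moments}
  \Exp\,\Pi (S')^b\delta_z=0
  \qquad\text{and}\qquad
  \Exp\,\norm{\Pi (S')^b\delta_z}^2\le\mu^{2b}.
\end{equation}
The identity holds because $\Exp\,\delta_z$ is a constant vector. The inequality
holds for $b=p$ by the definition of $\mu$, and then for $b<p$ by
Fact~\ref{fac:holder} and Jensen's inequality.

The vertices $z_{w,g}$ are defined for every $\rv v$, whether or not
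$\mathcal E$ occurs. For fixed $g$, they are the images of the $v_w$ under a
fixed permutation of $[N]$. Hence $(z_{w,g})_{w\in T}$ are \emph{independent and
uniform}. We bound the terms of \eqref{eq:telescope} in two ranges.

\smallskip\noindent\emph{The terms with $r\le a\le\ell$.}
By Lemma~\ref{lem:switch}, on $\mathcal E$ we have
\[
  \Pi (S')^{p-a}f_a=\sum_g\sum_{w\in T}\alpha_{a,w,g}\,\Pi (S')^{p-a}\delta_{z_{w,g}} .
\]
The coefficients are deterministic, and
$\sum_{w,g}\alpha_{a,w,g}^2=\norm{f_a}^2\le(2dk\Lambda^a)^2$ by
Proposition~\ref{prop:local}. The right-hand side makes sense for all $\rv v$, so
we may drop $\One_{\mathcal E}$ when bounding its norm. For each $g$, the inner
sum is then a sum of independent centered vectors. By \eqref{eq:moments}, its
second moment is at most $(2dk\Lambda^a)^2\mu^{2(p-a)}$. Summing over $g$ and
using $\Lambda\le\theta\mu$, we get
\begin{equation}\label{eq:early}
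  \norm{\Pi (S')^{p-a}f_a}_{\mathcal E}\le2dk\,(d^2+1)\,\theta^a\mu^p .
\end{equation}

\smallskip\noindent\emph{The terms with $\ell<a\le p$.}
Suppose $\mathcal E$ occurs, and let $z\in W$. The vector $D\delta_z$ is
orthogonal to $\One$, is supported on $W$, and has $\ell_1$-norm at most $2dk$.
So Lemma~\ref{lem:switch}(i) and Proposition~\ref{prop:local} give
\[
  |f_a(z)|=\big|\inpr{S^\ell D\delta_z,\ \Pi S^{a-1-\ell}\delta_v}\big|
  \le2dk\,\Lambda^\ell\,\norm{\Pi S^{a-1-\ell}\delta_v}.
\]
Put $Q_z=\mu^p+\norm{\Pi S^p\delta_v}+\norm{\Pi (S')^p\delta_z}$. By
Fact~\ref{fac:holder}, and since $Q_z\ge\rho^p\ge1$,
\[
  \norm{\Pi S^{a-1-\ell}\delta_v}\cdot\norm{\Pi (S')^{p-a}\delta_z}
  \le Q_z^{(p-1-\ell)/p}\le\rho^{-\ell}Q_z .
\]
It follows that $\norm{\Pi (S')^{p-a}f_a}\le2dk\,\theta^\ell\sum_{w,g}Q_{z_{w,g}}$.
Each $z_{w,g}$ is uniform, so $\norm{Q_{z_{w,g}}}_{\mathcal E}\le2\mu^p+\nu$ by
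\eqref{eq:moments}. Therefore
\begin{equation}\label{eq:late}
  \norm{\Pi (S')^{p-a}f_a}_{\mathcal E}\le2dk\,d^{2r+4}\,\theta^\ell\,(2\mu^p+\nu).
\end{equation}

\smallskip
Now apply $\Pi$ to \eqref{eq:telescope}, and sum \eqref{eq:early} and
\eqref{eq:late} over $a$. The first sum is geometric, and the second has at most
$p$ terms. By \eqref{eq:params} we obtain $\nu\le O(\theta^r)(\mu^p+\nu)$. Since
$\nu$ is finite and $\theta^r\to0$, this rearranges to $\nu=O(\theta^r\mu^p)$,
which is the claim.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sub:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,\rv y)$ be uniform in $\Omega\times[N]^T$, and let $v=y_o$. The switching
maps the good pairs injectively into this same set, so we may sum over their
images instead. With $G'$ uniform in the third expression below,
Lemmas~\ref{lem:switch}(iv) and~\ref{lem:variance} give
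\[
  \Exp\big[\One_{\text{good}}\,q(G,v)\big]
  \le2\,\Exp\left[\One_{\text{good}}\,\frac{\norm{\Pi S^p\delta_v}^2}{Z(G')}\right]
  =2\,\Exp_{G'}\left[\frac{\norm{\Pi S^p\delta_v}_{\mathcal E}^2}{Z(G')}\right]
  =O\!\left(\frac{\theta^{2r}}N\right).
\]

It remains to treat the other pairs. Since $|T|\,d^{5\ell+1}\le d^{8\ell}$,
Lemma~\ref{lem:cycles} shows that they have probability at most $d^{16\ell}/N$.
We always have $q(G,v)\le1$. By \eqref{eq:deloc}, we have
$q(G,v)\le\theta^{2L}$ unless $B_G(v,2L+1)$ has more than one cycle, and by
Lemma~\ref{lem:cycles} this has probability at most $d^{8L+8}/N^2$. Thus, by
\eqref{eq:params},
\[
  \Exp\big[\One_{\text{not good}}\,q(G,v)\big]
  \le\theta^{2L}\cdot\frac{d^{16\ell}}N+\frac{d^{8L+8}}{N^2}
  \le\frac{2\theta^{2r}}N .
\]
Substituting the two bounds into \eqref{eq:markov} gives
$\Pp[\norm{\Pi S}\ge\Lambda+\ee]=O(\theta^{2r})$. For large $N$, this is at most
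$N^{-c}$ with $c=\kappa\log(1/\theta)$.
\end{proof}

\end{document}
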